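\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{\bR^d}
\newcommand{\rn}{\bR^n}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}

\begin{document}

\title[Modulation spaces and shift-invertibility]{A short proof of the characterization of modulation spaces by shift-invertible Wigner distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero and Rodino showed that a shift-invertible $\cA$-Wigner distribution $W_\cA$ can take the place of the short-time Fourier transform (STFT) in the definition of the modulation spaces $M^p_{v_s}$. We give a short proof, valid at once for all $0<p\leq\infty$ and $s\in\bR$. Evaluating $W_\cA(\cdot,g)$ at the origin produces a window $h$, at first only a tempered distribution. Shift-invertibility, applied to a single test function, shows that $h$ is a Schwartz function. The same identity then says that $|W_\cA(f,g)|$ is $|V_hf|$ up to a linear change of variables. The argument needs no computation with symplectic matrices, no Gabor frames and no convolution inequalities.

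We also give direct proofs of the two statements that accompany this characterization: the upper bound for an arbitrary symplectic matrix, and the version for the quadratic distribution $W_\cA(f,f)$.
\end{abstract}

\maketitle

\section{Introduction}

The modulation spaces of Feichtinger \cite{Fei} measure a distribution by the size of its short-time Fourier transform (STFT)
\[
V_gf(x,\xi)=\la f,\pi(x,\xi)g\ra,\qquad \pi(x,\xi)g(t)=e^{2\pi i\xi\cdot t}g(t-x).
\]
For a non-zero Schwartz window $g$ and the weight $v_s(z)=(1+|z|^2)^{s/2}$, the space $M^p_{v_s}(\rd)$ is defined by the condition $V_gf\in L^p_{v_s}(\rdd)$. Other time-frequency representations serve equally well. This was shown for the cross-Wigner distribution by de Gosson \cite{dG}, and for the $\tau$-Wigner distributions with $\tau\neq0,1$ by Cordero and Rodino \cite{CR22}.

All these representations are \emph{$\cA$-Wigner distributions}
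\[
W_\cA(f,g)=\mu(\cA)(f\otimes\bar g),
\]
where $\mu(\cA)$ is the metaplectic operator of a matrix $\cA\in Sp(2d,\bR)$. In \cite{CR23} Cordero and Rodino singled out the \emph{shift-invertible} ones, for which a time-frequency shift of $f$ by $w$ translates $|W_\cA(f,g)|$ by $E_\cA w$, with $E_\cA$ an invertible matrix. Their main result, \cite[Theorem 2.22]{CR23}, has two parts. First, for every $\cA$, every Schwartz window $g$, $0<p<2$ and $s\geq0$,
\begin{equation}\label{I1}
f\in M^p_{v_s}(\rd)\ \Rightarrow\ W_\cA(f,g)\in L^p_{v_s}(\rdd).
\end{equation}
Second, if $W_\cA$ is shift-invertible and $g\neq0$, then
\begin{equation}\label{I2}
\|f\|_{M^p_{v_s}}\asymp\|W_\cA(f,g)\|_{L^p_{v_s}}
\end{equation}
for $1\leq p\leq2$ and $s\geq0$. Moreover, the converse of \eqref{I1} holds in this case for $1\leq p\leq\infty$, and for $0<p<1$ under an additional hypothesis on samples along a lattice. Their Corollary 2.23 treats $W_\cA(f,f)$. The proofs use the boundedness of metaplectic operators on modulation spaces, Toft's embedding theorems, an inversion formula for $W_\cA$, convolution inequalities and, for $p<1$, Gabor frames.

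Cordero and Giacchi later removed the restrictions on $p$ in \eqref{I2}. In \cite[Theorem 3.7]{CG23} they treat $p\geq1$ by two reproducing formulas, one for each inequality, each followed by Young's inequality. That last step is not available for $p<1$. In \cite[Corollary 4.4 and Theorem 7.1]{CG24} they reach all $p>0$ by proving that a shift-invertible distribution is a rescaled STFT multiplied by a chirp. To do so they extract a second symplectic matrix from the block relations of $\cA$, and they identify the window as the image of $g$ under an associated metaplectic operator. The recent survey \cite{CCGR} follows the same route.

The point of this note is that the window does not have to be identified. Define a tempered distribution $h$ by $\la h,f\ra=\overline{W_\cA(f,g)(0)}$. At the origin, the definition of shift-invertibility reads
\begin{equation}\label{I3}
|V_fh(-w)|=|W_\cA(f,g)(E_\cA w)|,\qquad f\in\cS(\rd).
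\end{equation}
We use this identity twice. With $f$ fixed and regarded as the window, it shows that the STFT of $h$ decays rapidly, so that $h\in\cS(\rd)$. With $h$ regarded as the window, it gives $|W_\cA(f,g)(E_\cA w)|=|V_hf(w)|$ (Proposition \ref{key}). Both inequalities in \eqref{I2} follow by a linear change of variables, for all $0<p\leq\infty$ and $s\in\bR$. The implication \eqref{I1} comes from Moyal's identity and a local application of Plancherel's theorem. Together these give Theorem \ref{main}, which contains the whole of \cite[Theorem 2.22]{CR23}. The quadratic version is Corollary \ref{quadratic}.

Our contribution is the proof, since the statements are known from \cite{CR23,CG23,CG24}. The closest earlier work is \cite{CG24}: our $h$ is the metaplectic atom $\pi_\cA(0)g$ introduced there, and Proposition \ref{key} is a weak form of the formula proved there. What we add is the observation that \eqref{I3} itself forces $h$ to be a Schwartz function, which makes the symplectic algebra unnecessary. Recovering a covariant operator from its value at the origin is the classical way to represent translation-invariant operators as convolutions \cite{Hor}. In a related direction, Gr\"ochenig and Shafkulovska \cite{GrSh} show that covariance in both arguments characterizes the $\cA$-Wigner distributions. The ingredients of our proof of \eqref{I1} are classical and are credited where they occur.

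\section{Tools from time-frequency analysis}

\textbf{Notations.} The bracket $\la\cdot,\cdot\ra$ is the inner product of $L^2$, or its extension to $\cS'\times\cS$, and is conjugate-linear in the second entry. The space $\cS'$ carries the weak-$*$ topology. We put $\hat f(\xi)=\int f(t)e^{-2\pi i\xi\cdot t}\,dt$. The symbols $\pi$, $V_g$ and $v_s$ are used in every dimension, and $\|F\|_{L^p_{v_s}}=\|v_sF\|_p$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the functions being estimated, and $a\asymp b$ if also $b\lesssim a$. For an invertible matrix $L$ we have $v_s\circ L\asymp v_s$, and therefore
\begin{equation}\label{change}
\|F\circ L\|_{L^p_{v_s}}\asymp\|F\|_{L^p_{v_s}},\qquad 0<p\leq\infty,\quad s\in\bR.
\end{equation}

\subsection{Modulation spaces}
Fix $\f\in\cS(\rn)\setminus\{0\}$. For $0<p,q\leq\infty$ and $s\in\bR$, the space $M^{p,q}_{v_s}(\rn)$ consists of the $f\in\cS'(\rn)$ for which
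\[
\|f\|_{M^{p,q}_{v_s}}=\|V_\f f\|_{L^{p,q}_{v_s}}
=\Big\|\,\xi\mapsto\|(v_sV_\f f)(\cdot,\xi)\|_p\,\Big\|_q
\]
is finite, and $M^p_{v_s}=M^{p,p}_{v_s}$. We use three basic facts. For (M1) and (M2) see \cite[Chapters 11 and 12]{Gro} and, for exponents below $1$, \cite[Section 3]{GaSa}.

\begin{itemize}
\item[(M1)] The definition does not depend on the window: for each $h\in\cS(\rn)\setminus\{0\}$ we have $\|V_hf\|_{L^{p,q}_{v_s}}\asymp\|f\|_{M^{p,q}_{v_s}}$ for all $f\in\cS'(\rn)$, infinite values included.
\item[(M2)] $\cS(\rn)\subset M^p_{v_s}(\rn)\subset L^2(\rn)$ for $0<p\leq2$ and $s\geq0$.
\item[(M3)] If $h\in\cS'(\rn)$, $\psi\in\cS(\rn)\setminus\{0\}$ and $|V_\psi h|\lesssim v_{-N}$ for every $N$, then $h\in\cS(\rn)$.
\end{itemize}

Fact (M3) is \cite[Theorem 11.2.5]{Gro}. It holds because the inversion integral $h=\|\psi\|_2^{-2}\int V_\psi h(w)\,\pi(w)\psi\,dw$ then converges in every Schwartz seminorm.

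The following embedding is known, see \cite{Toft} and the references in \cite{CR23}. We include a proof for the whole range of $p$. It is the usual argument for Nikol'skii's inequality, cf. \cite[Section 1.3]{Tri}.

\begin{lemma}\label{embedding}
For $0<p\leq2$ and $s\geq0$ we have $\|F\|_{L^p_{v_s}}\lesssim\|F\|_{M^p_{v_s}}$ for all $F\in M^p_{v_s}(\rn)$.
\end{lemma}

\begin{proof}
Let $H\in L^2(\rn)$ be supported in a cube of volume $1$. By H\"older's inequality, $\|H\|_p\leq\|H\|_2$ and $\|\hat H\|_\infty\leq\|H\|_1\leq\|H\|_2$. Hence
\[
\|H\|_2^2=\|\hat H\|_2^2\leq\|H\|_2^{2-p}\|\hat H\|_p^p,
\qquad\text{so that}\qquad \|H\|_p\leq\|H\|_2\leq\|\hat H\|_p.
\]
Take a non-zero $\Psi\in\cS(\rn)$ supported in $[0,1]^n$. By (M2) we may apply this to $H=F\,\overline{\Psi(\cdot-x)}$, for which $\hat H=V_\Psi F(x,\cdot)$. Since $v_s(y)\asymp v_s(x)$ when $y-x\in[0,1]^n$, we obtain
\[
\|F\|^p_{L^p_{v_s}}\asymp\iint|F(y)\Psi(y-x)|^pv_s(x)^p\,dy\,dx
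\leq\iint|V_\Psi F(x,\xi)|^pv_s(x)^p\,d\xi\,dx.
\]
Now use $v_s(x)\leq v_s(x,\xi)$ and (M1).
\end{proof}

\subsection{Metaplectic operators and $\cA$-Wigner distributions}
Let $\cA\in Sp(2d,\bR)$ be a $4d\times4d$ symplectic matrix. The metaplectic operator $\mu(\cA)$ is the unitary operator on $L^2(\rdd)$, unique up to a phase factor, such that
\begin{equation}\label{intertwine}
\mu(\cA)\pi(\zeta)=c(\zeta)\,\pi(\cA\zeta)\mu(\cA),\qquad |c(\zeta)|=1,\quad\zeta\in\bR^{4d}.
\end{equation}
It restricts to a topological automorphism of $\cS(\rdd)$ and extends by duality to one of $\cS'(\rdd)$, see \cite[Proposition 4.27]{Fol}. Thus $W_\cA(f,g)=\mu(\cA)(f\otimes\bar g)$ is defined for all $f,g\in\cS'(\rd)$. For $g\in\cS(\rd)\setminus\{0\}$, the linear map $f\mapsto W_\cA(f,g)$ is injective, and it is continuous from $\cS(\rd)$ to $\cS(\rdd)$ and from $\cS'(\rd)$ to $\cS'(\rdd)$. Unitarity gives Moyal's identity
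\begin{equation}\label{moyal}
\la W_\cA(f,g),W_\cA(\f,\psi)\ra=\la f,\f\ra\overline{\la g,\psi\ra}
\end{equation}
for $f,g\in\cS'(\rd)$ and $\f,\psi\in\cS(\rd)$.

\begin{definition}[{\cite[Definition 2.19]{CR23}}]
The distribution $W_\cA$ is \textbf{shift-invertible} if there is $E_\cA\in GL(2d,\bR)$ such that
\begin{equation}\label{SI}
|W_\cA(\pi(w)f,g)(z)|=|W_\cA(f,g)(z-E_\cA w)|
\end{equation}
for all $f,g\in L^2(\rd)$, all $w\in\rdd$ and almost every $z\in\rdd$.
\end{definition}

For $f,g\in\cS(\rd)$ both sides of \eqref{SI} are continuous in $z$, so the equality holds at every point. The entries of $E_\cA$ can be read off from $\cA$, but we shall not need them.

\section{Shift-invertible distributions and the STFT}

\begin{proposition}\label{key}
Let $W_\cA$ be shift-invertible and $g\in\cS(\rd)\setminus\{0\}$. There is $h\in\cS(\rd)\setminus\{0\}$ such that, for every $f\in\cS'(\rd)$, the distribution $W_\cA(f,g)$ is given by a function satisfying
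\begin{equation}\label{keyeq}
|W_\cA(f,g)(E_\cA w)|=|V_hf(w)|,\qquad w\in\rdd.
\end{equation}
\end{proposition}

\begin{proof}
Write $Uf=W_\cA(f,g)$ and $E=E_\cA$. Since $U:\cS(\rd)\to\cS(\rdd)$ is continuous, the formula $\la h,f\ra=\overline{Uf(0)}$ defines $h\in\cS'(\rd)$. For $f\in\cS(\rd)$, \eqref{SI} at $z=0$ gives
\begin{equation}\label{twice}
|V_fh(-w)|=|\la h,\pi(-w)f\ra|=|U(\pi(-w)f)(0)|=|Uf(Ew)|.
\end{equation}
Take any one $f\neq0$. As $Uf$ is a non-zero Schwartz function and $E$ is invertible, the right-hand side decays rapidly and does not vanish identically. By (M3), $h\in\cS(\rd)\setminus\{0\}$. Since $|V_fh(-w)|=|V_hf(w)|$, formula \eqref{twice} is \eqref{keyeq} for all $f\in\cS(\rd)$.

For $f\in\cS'(\rd)$, choose $f_j\in\cS(\rd)$ with $f_j\to f$ in $\cS'(\rd)$. Then $V_hf_j\to V_hf$ pointwise, and the Banach--Steinhaus theorem gives $|V_hf_j|\leq Cv_N$ with $C,N$ independent of $j$. By \eqref{keyeq} for $f_j-f_k$ and for $f_j$, the sequence $Uf_j$ converges pointwise under a fixed polynomial bound. It therefore converges to the same function in $\cS'(\rdd)$, where its limit is $Uf$. Passing to the limit in \eqref{keyeq} ends the proof.
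\end{proof}

\begin{remark}\rm
(i) For the Wigner distribution, $E_\cA=\frac12I$ and $h(t)=2^dg(-t)$. For the Rihaczek distribution $f(x)\overline{\hat g(\xi)}e^{-2\pi ix\cdot\xi}$, formula \eqref{twice} holds with the singular matrix $E(x,\xi)=(x,0)$. Its right-hand side then has no decay in $\xi$, and indeed $h=\hat g(0)\delta$.

(ii) The proof uses only that $U$ is linear, non-zero, continuous on $\cS$ and on $\cS'$, and satisfies \eqref{SI}. It does not determine the phase of $W_\cA(f,g)$, nor does it show that $h$ is a multiple of a metaplectic image of $g$. For these finer facts, which play no role below, see \cite{CG24}.
\end{remark}

\section{Characterization of modulation spaces}

\begin{theorem}\label{main}
Let $\cA\in Sp(2d,\bR)$.

(i) If $0<p\leq2$, $s\geq0$ and $f,g\in M^p_{v_s}(\rd)$, then $W_\cA(f,g)\in L^p_{v_s}(\rdd)$ and
\[
\|W_\cA(f,g)\|_{L^p_{v_s}}\lesssim\|f\|_{M^p_{v_s}}\|g\|_{M^p_{v_s}}.
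\]

(ii) Let $W_\cA$ be shift-invertible and fix $g\in\cS(\rd)\setminus\{0\}$. For $0<p\leq\infty$, $s\in\bR$ and $f\in\cS'(\rd)$,
\[
f\in M^p_{v_s}(\rd)\ \Leftrightarrow\ W_\cA(f,g)\in L^p_{v_s}(\rdd),
\]
and $\|f\|_{M^p_{v_s}}\asymp\|W_\cA(f,g)\|_{L^p_{v_s}}$.
\end{theorem}

\begin{proof}
(i) We use the symplectic covariance of the STFT, cf. \cite[Lemma 9.4.3]{Gro} and \cite{FuSh}. Fix $\f\in\cS(\rd)\setminus\{0\}$ and take $\Phi=W_\cA(\f,\f)\in\cS(\rdd)\setminus\{0\}$ as a window on $\rdd$. For $\zeta=(x,y,\xi,\eta)\in\bR^{4d}$, \eqref{intertwine} and unitarity give
\[
|V_\Phi[W_\cA(f,g)](\cA\zeta)|=|\la f\otimes\bar g,\pi(\zeta)(\f\otimes\bar\f)\ra|
=|V_\f f(x,\xi)|\,|V_\f g(y,-\eta)|.
\]
Since $v_s(\zeta)\leq v_s(x,\xi)v_s(y,-\eta)$, it follows from \eqref{change} and (M1) that
\[
\|W_\cA(f,g)\|_{M^p_{v_s}}\lesssim\|f\|_{M^p_{v_s}}\|g\|_{M^p_{v_s}}.
\]
Lemma \ref{embedding} gives the claim.

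(ii) By \eqref{change}, Proposition \ref{key} and (M1), in this order,
\[
\|W_\cA(f,g)\|_{L^p_{v_s}}\asymp\|W_\cA(f,g)\circ E_\cA\|_{L^p_{v_s}}
=\|V_hf\|_{L^p_{v_s}}\asymp\|f\|_{M^p_{v_s}}.\qedhere
\]
\end{proof}

\begin{remark}\rm
Part (i) with $g\in\cS(\rd)$ contains item (i) of \cite[Theorem 2.22]{CR23}. The condition $s\geq0$, which is also assumed in the proof given there, is needed for the estimate: if $\cA=I$, $s<0$ and $f=\pi(0,\xi)\f$, the left-hand side does not depend on $\xi$, while the right-hand side tends to $0$ as $|\xi|\to\infty$. Part (ii) contains items (iia), (iib) and (iic), the last without its hypothesis on Gabor frames.
\end{remark}

We turn to \cite[Corollary 2.23]{CR23}. For the converse implication we use the convolution estimate of that paper with $f$ itself in the second entry, cf. \cite[Corollary 3.4]{CG23}. This avoids the approximation of $f$ in $M^p_{v_s}$ made in \cite{CR23}.

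\begin{corollary}\label{quadratic}
Let $W_\cA$ be shift-invertible, $1\leq p\leq2$ and $s\geq0$. For $f\in\cS'(\rd)$,
\[
f\in M^p_{v_s}(\rd)\ \Leftrightarrow\ W_\cA(f,f)\in L^p_{v_s}(\rdd).
\]
\end{corollary}

\begin{proof}
The direct implication is Theorem \ref{main}(i) with $g=f$. Conversely, suppose that $f\neq0$ and $W_\cA(f,f)\in L^p_{v_s}(\rdd)$. Choose $\psi\in\cS(\rd)$ with $\la f,\psi\ra=1$ and put $K(z)=|W_\cA(\psi,\psi)(-z)|$, a rapidly decaying function. By \eqref{moyal} and \eqref{SI},
\[
|V_\psi f(w)|=|\la W_\cA(f,f),W_\cA(\pi(w)\psi,\psi)\ra|\leq\big(|W_\cA(f,f)|\ast K\big)(E_\cA w).
\]
Young's inequality $L^p_{v_s}\ast L^1_{v_s}\subset L^p_{v_s}$ and \eqref{change} show that $V_\psi f\in L^p_{v_s}(\rdd)$.
\end{proof}

Since \eqref{keyeq} is a pointwise identity, it also handles mixed norms. For Schwartz windows, the next statement recovers \cite[Theorem 2.28]{CR23}, where $E_\cA$ is block diagonal, and the case of the weights $v_s$ in \cite[Theorem 7.1]{CG24}.

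\begin{corollary}
Let $W_\cA$ be shift-invertible, with $E_\cA(x,\xi)=(Px+Q\xi,R\xi)$ for some $d\times d$ matrices $P,Q,R$. Fix $g\in\cS(\rd)\setminus\{0\}$. For $0<p,q\leq\infty$ and $s\in\bR$,
\[
\|f\|_{M^{p,q}_{v_s}}\asymp\|W_\cA(f,g)\|_{L^{p,q}_{v_s}},\qquad f\in\cS'(\rd).
\]
\end{corollary}

\begin{proof}
The matrices $P$ and $R$ are invertible. Changing variables first in $x$ and then in $\xi$ gives
\[
\|F\circ E_\cA\|_{L^{p,q}}=|\det P|^{-1/p}|\det R|^{-1/q}\|F\|_{L^{p,q}}.
\]
Hence \eqref{change} holds in $L^{p,q}_{v_s}$ for $L=E_\cA$, and the proof of Theorem \ref{main}(ii) applies unchanged.
\end{proof}

\end{document}
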